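\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\br}[1]{\lfloor #1\rfloor}
\newcommand{\wm}[1]{\langle #1\rangle}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\RB}{\mathrm{RB}}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Enveloping Rota-Baxter algebras]{Enveloping Rota-Baxter algebras and the PBW property}
\author{Claude}
\date{Autonomous unpublished manuscript}

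\begin{abstract}
We show that the universal enveloping Rota-Baxter algebra of a dendriform algebra is the free product of an explicit algebra with an explicit free algebra. This holds over any commutative ring, in every weight for dialgebras and in every invertible weight for trialgebras. We then determine all varieties of algebras in characteristic zero whose enveloping Rota-Baxter algebras have the Poincar\'e-Birkhoff-Witt property. For post-algebras they are the varieties in which multiplicative enveloping algebras have this property. For pre-algebras they are those in which tensor algebras of modules have it.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} Rota-Baxter algebra, dendriform algebra, universal enveloping algebra, free product, PBW property, operad.

\section{Introduction}

The Poincar\'e-Birkhoff-Witt (PBW) theorem says that the vector space underlying the enveloping algebra of a Lie algebra does not depend on the bracket. In this paper we decide when the same is true of enveloping Rota-Baxter algebras, first for dendriform algebras and then in an arbitrary variety. The main step is to decompose these algebras as free products.
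\medskip

A linear operator $R$ on an algebra is a {\bf Rota-Baxter operator of weight $\lambda$} if
\begin{equation}\label{eq:RB}
R(x)R(y)=R\big(R(x)y+xR(y)+\lambda xy\big).
\end{equation}
The notion goes back to Baxter~\cite{Ba}; its history is told in~\cite{Guo}. Aguiar~\cite{Ag} and Ebrahimi-Fard~\cite{EF} observed that such an operator gives rise to a dendriform dialgebra in the sense of Loday~\cite{Lo}, and to a dendriform trialgebra in the sense of Loday and Ronco~\cite{LR}. The counterparts of these structures in other varieties are called pre-algebras and post-algebras~\cite{BBGN}.

Ebrahimi-Fard and Guo~\cite{EG} constructed the free Rota-Baxter algebra on an algebra with a basis. They presented the enveloping Rota-Baxter algebra of a dendriform algebra $D$ as a quotient of such an algebra, and proved an embedding theorem for free $D$. The embedding was extended to all dialgebras in characteristic zero by Chen and Mo~\cite{CM}, and to pre- and post-algebras of any binary variety by Gubarev and Kolesnikov~\cite{GK1}.

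Gubarev~\cite{Gu1} then posed the problem of constructing the envelope in an arbitrary variety. Over a field he found bases for dialgebras in weight zero and for trialgebras in nonzero weight. He showed that the PBW property fails in the first case and holds in the second, answering a question from~\cite{Guo}. He also treated commutative algebras~\cite{Gu2} and Lie algebras~\cite{Gu3}; see also~\cite{GK2}. Dotsenko~\cite{Do} proved functorial PBW theorems for trialgebras and for post-Lie algebras, in the framework of~\cite{DT}. Each of these results is obtained from normal forms particular to one variety.
\smallskip

Our method is to build the inverse of the Rota-Baxter operator, which is a derivation. In Section~\ref{sec:free} we start from an associative algebra $E$ with a partially defined operator, and adjoin free generators until its inverse becomes bijective. This shows that the free Rota-Baxter algebra on $E$ is a free product $E*T(W)$, where $W$ is given explicitly by words (Theorem~\ref{thm:words}). There is no condition on the base ring, on the weight, or on flatness.

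Section~\ref{sec:dend} applies this to trialgebras (Theorem~\ref{thm:tri}) and dialgebras (Theorem~\ref{thm:di}). To our knowledge the free product decomposition is new even over a field, and the envelope of a dialgebra in nonzero weight has not been described before. It turns out to have the PBW property exactly when the weight is invertible.

Section~\ref{sec:var} concerns an arbitrary variety in characteristic zero and contains our main result, Theorem~\ref{thm:main}. The Rota-Baxter envelopes of post-algebras have the PBW property if and only if the multiplicative enveloping algebras of the variety have it. The latter condition was studied, for other purposes, by Khoroshkin~\cite{Kh}. For pre-algebras there is a similar criterion, with tensor algebras of modules in place of multiplicative envelopes. This accounts for the known associative, commutative and Lie cases and settles new ones: both PBW theorems hold in the variety of pre-Lie algebras, and both fail for Poisson and for Leibniz algebras. When Khoroshkin's condition holds, we construct all the envelopes as free products (Theorem~\ref{thm:str}). In the remaining varieties we prove that the PBW property fails, but we do not construct a basis.
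\medskip

\noindent{\bf Notations:}
We fix a commutative unitary ring $\bfk$ and an element $\lambda\in\bfk$. In Section~\ref{sec:var}, $\bfk$ is a field of characteristic zero. Algebras are nonunitary, $*$ is their coproduct (free product), and $T(W)=\bigoplus_{n\geq1}W^{\ot n}$. An algebra is {\bf abelian} if all its products vanish, and $\Ab A$ is the abelian algebra on the underlying module of $A$. For operads we follow~\cite{LV}.

\section{Free Rota-Baxter algebras on a partial Rota-Baxter algebra}\label{sec:free}

\subsection{Partial Rota-Baxter algebras}\label{ss:partial}

In this subsection algebras are taken over any operad $\calp$ with $\calp(0)=0$ and $\calp(1)=\bfk$. We write $\calp(W)$ for the free algebra on $W$.

Put $A[\ep]=A\ot\bfk[\ep]/(\ep^2-\lambda\ep)$. An operator $R$ on $A$ is a Rota-Baxter operator of weight $\lambda$ when its {\bf graph} $\{R(a)+\ep a\mid a\in A\}$ is a subalgebra of $A[\ep]$. For a binary product this is Eq.~\eqref{eq:RB}.

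If $G$ is a subalgebra of $E$, a linear map $d:G\to E$ is a {\bf $\lambda$-derivation} when $g\mapsto g+\ep\,dg$ is a homomorphism $G\to E[\ep]$ (compare~\cite{GKe}). Explicitly, for $p\in\calp(n)$,
\begin{equation}\label{eq:der}
d\,p(g_1,\dots,g_n)=\sum_{\emptyset\neq H\subseteq\{1,\dots,n\}}\lambda^{|H|-1}\,p(g_1^H,\dots,g_n^H),
\end{equation}
where $g_i^H=dg_i$ for $i\in H$ and $g_i^H=g_i$ otherwise.

\begin{defn}
A {\bf partial Rota-Baxter algebra} of weight $\lambda$ is an algebra $E$ with a module decomposition $E=D\oplus G\oplus N$, where $G$ is a subalgebra, and with a $\lambda$-derivation $d:G\to E$ that maps $G$ bijectively onto $D$. For $x\in D$ we write $\br{x}=d^{-1}x$, so that $G=\br{D}$. Morphisms are homomorphisms that preserve the three summands and commute with $d$.

The {\bf free Rota-Baxter algebra on $E$}, written $\RB(E)$, is the universal Rota-Baxter algebra $(B,R)$ of weight $\lambda$ with a homomorphism $f:E\to B$ such that $f\br{x}=Rf(x)$ for all $x\in D$.
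\end{defn}

When $D=0$ this is the free Rota-Baxter algebra on the algebra $N$.

\begin{lemma}\label{lem:ext}
Let $E$ be a partial Rota-Baxter algebra and $W=\bigoplus_{r\geq1}W_r$ a module such that $G*\calp(W)\to E*\calp(W)$ is injective. Suppose given linear maps $d:W_r\to E*\calp(W_{<r})$. Together with $d|_G$ they extend uniquely to a $\lambda$-derivation
\[ d:G*\calp(W)\longrightarrow E*\calp(W). \]
If this is bijective, then $\RB(E)=E*\calp(W)$, with operator $d^{-1}$.
\end{lemma}

\begin{proof}
The extension exists and is unique by the universal property of $G*\calp(W)$. The graph of $d^{-1}$ is the image of the homomorphism $g\mapsto g+\ep\,dg$, so $d^{-1}$ is a Rota-Baxter operator.

Let $f:E\to(B,R)$ be as in the definition. An extension of $f$ that commutes with the operators must satisfy $f(w)=Rf(dw)$ for $w\in W_r$. By induction on $r$, this formula defines exactly one homomorphism $f:E*\calp(W)\to B$. The elements $g\in G*\calp(W)$ with $f(g)=Rf(dg)$ form the inverse image of the graph of $R$ under the homomorphism $g\mapsto f(g)+\ep f(dg)$. They therefore form a subalgebra. It contains $G$ and $W$, so it is all of $G*\calp(W)$. Hence $fd^{-1}=Rf$.
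\end{proof}

\subsection{A description by words}\label{ss:words}

From here to the end of Section~\ref{sec:dend}, algebras are associative. We use three {\bf base letters} $\sx$, $\br{\sx}$ and $\sn$, which stand for $D$, $G$ and $N$.

\begin{defn}\label{de:word}
The following notions are defined by simultaneous recursion.
\begin{enumerate}
\item A {\bf letter} is a base letter or a {\bf new letter} $\br{u}$, where $u$ is an admissible word.
\item A {\bf word} is a nonempty finite sequence of letters in which no two base letters are adjacent.
\item A word is {\bf special} if its base letters, read from left to right, are $\br{\sx},\dots,\br{\sx},\sx$, with zero or more copies of $\br{\sx}$. Here we do not look inside new letters.
\item A word is {\bf admissible} if it is not special, and it either begins with a base letter or consists of a single new letter.
\end{enumerate}
A word is {\bf closed} if each of its letters is either $\br{\sx}$ or a new letter.
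\end{defn}

\begin{exam}
The word $\sx$ is special, so $\br{\sx}$ is not a new letter. The word $\br{\sx}$ is admissible, so $\br{\br{\sx}}$ is a new letter. The word $\sx\br{\br{\sx}}$ is special, while $\br{\sx}\br{\br{\sx}}$ is admissible and closed. Thus, in contrast to~\cite{EG}, we keep products of brackets and discard certain nested brackets.
\end{exam}

The {\bf leaves} of a word $u$ are the occurrences of $\sx$ and $\sn$ in it, at any depth. Let $\wm{u}$ be the tensor product over the leaves, from left to right, of a copy of $D$ for each $\sx$ and a copy of $N$ for each $\sn$. Set
\[ W=\bigoplus_{u\ \mathrm{admissible}}\wm{\br{u}}, \]
graded by the number of pairs of brackets. The free product $E*T(W)$ is the direct sum of the tensor products of copies of $E$ and $W$ with no two copies of $E$ adjacent. Therefore
\begin{equation}\label{eq:sum}
E*T(W)=\bigoplus_{u\ \mathrm{word}}\wm{u},\qquad G*T(W)=\bigoplus_{c\ \mathrm{closed}}\wm{c}.
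\end{equation}
The product is concatenation, followed by multiplication in $E$ if two base letters meet. Define $d$ on $W$ by the identity maps $\wm{\br{u}}\to\wm{u}$, and extend it as in Lemma~\ref{lem:ext}.

\begin{theorem}\label{thm:words}
Let $\bfk$ be any commutative ring, let $\lambda\in\bfk$, and let $E=D\oplus G\oplus N$ be an associative partial Rota-Baxter algebra of weight $\lambda$. Then, naturally in $E$,
\[ \RB(E)=E*T(W)=\bigoplus_{u\ \mathrm{word}}\wm{u}. \]
The Rota-Baxter operator is $d^{-1}$. It is injective, with image $G*T(W)$.
\end{theorem}

In particular, if $D$ and $N$ have bases, the words with leaves decorated by basis elements form a basis of $\RB(E)$.

\subsection{The proof of Theorem~\ref{thm:words}}

\begin{proof}
By Lemma~\ref{lem:ext} it is enough to prove that $d$ is bijective.

Let $c$ be a closed word. If $\br{\sx}$ is one of its letters, let $c^\flat$ be obtained by removing the brackets from the last such letter. Otherwise let $c^\flat$ be obtained by removing the outer brackets from the last letter of $c$.

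We claim that $c\mapsto c^\flat$ is a bijection from closed words to all words. The first rule is clearly a bijection onto the special words. The second rule produces the words $\br{u_1}\cdots\br{u_{m-1}}u_m$ with $m\geq 1$ and all $u_i$ admissible. These are not special. Conversely, a word $v$ that is not special has exactly one expression of this form. If $v$ has a base letter, then $u_m$ is the part of $v$ that starts at the first base letter. Otherwise $u_m$ is the last letter of $v$. This proves the claim.

Define the {\bf size} of a word to be the tuple $(\ell,b,\nu,\delta_1,\dots,\delta_\ell)$. Here $\ell$ is the number of leaves, $b$ is the number of pairs of brackets, $\nu$ is the number of new letters at all depths, and $\delta_i$ is the number of pairs of brackets around the $i$-th leaf. Sizes are well-ordered lexicographically.

By Eq.~\eqref{eq:der}, $d$ acts on $\wm{c}$ by removing the outer brackets from a nonempty set $H$ of letters of $c$, with coefficient $\lambda^{|H|-1}$. One of the terms is the identity map $\wm{c}\to\wm{c^\flat}$. Every other term takes values in words of smaller size than $c^\flat$, as we now check.
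\begin{enumerate}
\item If two base letters meet, multiplying them in $E$ decreases $\ell$. In the remaining cases assume that this does not happen.
\item If $|H|\geq2$, then $b$ is smaller than for $c^\flat$.
\item If $H$ is one new letter and $c$ has a letter $\br{\sx}$, then $b$ is the same as for $c^\flat$ and $\nu$ is smaller.
\item Otherwise $H$ is one letter of the same kind (base or new) as the letter opened in $c^\flat$, and lies to its left. Then $\ell$, $b$ and $\nu$ are the same as for $c^\flat$, and the first $\delta_i$ that differs is smaller.
\end{enumerate}
Identify the two sums in Eq.~\eqref{eq:sum} by means of $c\mapsto c^\flat$. Then $d=1+K$, where $K$ lowers the size. By induction on the size, every element is killed by a power of $K$. So $d$ is bijective.
\end{proof}

\section{Enveloping algebras of dendriform dialgebras and trialgebras}\label{sec:dend}

\subsection{Definitions}

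A {\bf dendriform dialgebra} is a module $D$ with products $\prec$ and $\succ$ such that, with $x\star y=x\prec y+x\succ y$,
\begin{equation}\label{eq:dia}
\begin{gathered}
(x\prec y)\prec z=x\prec(y\star z),\qquad (x\succ y)\prec z=x\succ(y\prec z),\\
(x\star y)\succ z=x\succ(y\succ z).
\end{gathered}
\end{equation}
A {\bf dendriform trialgebra} has in addition an associative product $\cdot$. It satisfies Eq.~\eqref{eq:dia} with $x\star y=x\prec y+x\succ y+x\cdot y$, and also
\[
(x\succ y)\cdot z=x\succ(y\cdot z),\quad (x\prec y)\cdot z=x\cdot(y\succ z),\quad (x\cdot y)\prec z=x\cdot(y\prec z).
\]
In both cases $\star$ is associative. By~\cite{Ag,EF}, a Rota-Baxter algebra of weight $\lambda$ is a trialgebra under
\begin{equation}\label{eq:ftri}
x\prec y=xR(y),\qquad x\succ y=R(x)y,\qquad x\cdot y=\lambda xy,
\end{equation}
and a dialgebra under
\begin{equation}\label{eq:fdi}
x\prec y=xR(y)+\lambda xy,\qquad x\succ y=R(x)y.
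\end{equation}
The {\bf enveloping Rota-Baxter algebra} $U_\lambda(D)$ of~\cite{EG} is the value at $D$ of the left adjoint of the relevant functor.

\subsection{The trialgebra case}

Let $D$ be a trialgebra and suppose that $\lambda$ is invertible. Following~\cite{GK1}, define a product on $E(D)=D\oplus\br{D}$ by
\[
xy=\lambda^{-1}x\cdot y,\qquad x\br{y}=x\prec y,\qquad \br{x}y=x\succ y,\qquad \br{x}\br{y}=\br{x\star y}.
\]
Its associativity amounts to the seven trialgebra identities and the associativity of $\star$. Since $x\star y=x\br{y}+\br{x}y+\lambda xy$, it is a partial Rota-Baxter algebra with $N=0$.

\begin{theorem}\label{thm:tri}
If $\lambda$ is invertible, then $U_\lambda(D)=E(D)*T(W)$ for every trialgebra $D$. As a module, $U_\lambda(D)$ is naturally the direct sum of the $\wm{u}$ over all words $u$ with no leaf $\sn$. If $\lambda$ is not invertible, some trialgebra does not embed in its envelope.
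\end{theorem}

\begin{proof}
Let $(B,R)$ be a Rota-Baxter algebra. A linear map $f:D\to B$ preserves the operations~\eqref{eq:ftri} exactly when $x\mapsto f(x)$, $\br{x}\mapsto Rf(x)$ is a homomorphism on $E(D)$. So $U_\lambda(D)=\RB(E(D))$, and Theorem~\ref{thm:words} applies.

If $\lambda$ is not invertible, take $D=\bfk/(\lambda)$, with $\prec$ and $\succ$ zero and $\cdot$ the usual product. Any morphism $f:D\to B$ has $f(1)=f(1\cdot1)=\lambda f(1)f(1)=0$.
\end{proof}

For $\lambda=0$, the envelope of a trialgebra is that of the dialgebra obtained by factoring out the ideal generated by $D\cdot D$. Over a field, therefore, the next subsection covers the one remaining weight.

\subsection{The dialgebra case}

Let $D$ be a dialgebra and let $\lambda$ be arbitrary. We write the product of $T(D)$ as juxtaposition. Let $J$ be the ideal generated by the elements
\[ \rho(x,y,z)=(x\prec y)z-x(y\succ z)-\lambda xyz,\qquad x,y,z\in D. \]
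(For $\lambda=0$ the algebra $T(D)/J$ appears in~\cite{Gu1}.) These elements have no component in $D$, so
\[ T(D)/J=D\oplus N(D),\qquad N(D)=\Big(\bigoplus_{n\geq2}D^{\ot n}\Big)\Big/J. \]
On $E(D)=T(D)/J\oplus\br{D}$ extend the product of $T(D)/J$ by
\begin{equation}\label{eq:act}
\br{a}(xt)=(a\succ x)t,\qquad (tx)\br{a}=t(x\prec a-\lambda xa),\qquad \br{a}\br{b}=\br{a\star b}.
\end{equation}
Here $a,b,x\in D$, and $t$ is a tensor, possibly empty.

\begin{theorem}\label{thm:di}
Let $\bfk$ be any commutative ring and let $\lambda\in\bfk$.
\begin{enumerate}
\item For every dialgebra $D$, $E(D)=D\oplus\br{D}\oplus N(D)$ is a partial Rota-Baxter algebra and, naturally in $D$,
\[ U_\lambda(D)=E(D)*T(W)=\bigoplus_{u\ \mathrm{word}}\wm{u}. \]
\item If $\lambda$ is invertible, the map $D\ot D\to N(D)$ is bijective.
\item The module $U_\lambda(D)$ is naturally isomorphic to a functor of the underlying module of $D$ if and only if $\lambda$ is invertible.
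\end{enumerate}
\end{theorem}

\begin{proof}
(1) The second identity in Eq.~\eqref{eq:dia} gives
\[
\br{a}\rho(x,y,z)=\rho(a\succ x,y,z),\qquad
\rho(x,y,z)\br{a}=\rho(x,y,z\prec a)-\lambda\rho(x,y,z)a.
\]
So the operations~\eqref{eq:act} preserve $J$ and are well defined.

Next we check associativity. It is clear for three brackets. It is also clear when the middle factor and at least one other factor are tensors. For triples $(\br{a},\br{b},t)$ and $(\br{a},t,\br{b})$ it follows from the third and second identities in Eq.~\eqref{eq:dia}. The two remaining types reduce to the following computations in $T(D)$, the second of which uses the first identity:
\[
(x\br{a})y-x(\br{a}y)=\rho(x,a,y),\qquad (x\br{a})\br{b}-x\br{a\star b}=-\lambda\rho(x,a,b).
\]
Moreover $x\star y=x\br{y}+\br{x}y+\lambda xy$, so $\br{x}\mapsto x$ is a $\lambda$-derivation.

Suppose that $f:D\to(B,R)$ preserves the operations~\eqref{eq:fdi}. Then its multiplicative extension to $T(D)$ kills $J$, and $\br{x}\mapsto Rf(x)$ extends it to a homomorphism on $E(D)$. Conversely, any homomorphism with $f\br{x}=Rf(x)$ restricts to a morphism of dialgebras. So $U_\lambda(D)=\RB(E(D))$, and Theorem~\ref{thm:words} applies.

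(2) The map is onto, since $\rho$ lets us shorten any tensor of length at least three. For injectivity, define operators $l_x$ and $r_x$ on $V=\bfk\oplus D\oplus(D\ot D)$ by
\begin{gather*}
l_x(1)=r_x(1)=x,\qquad l_x(y)=r_y(x)=xy,\\
l_x(yz)=r_z(xy)=\lambda^{-1}\big((x\prec y)z-x(y\succ z)\big).
\end{gather*}
Then $l_x$ and $r_w$ commute. On $\bfk\oplus D$ this holds by definition. By Eq.~\eqref{eq:dia}, both $\lambda^2r_wl_x(yz)$ and $\lambda^2l_xr_w(yz)$ are equal to
\[ \big(x\prec(y\prec z)\big)w-(x\prec y)(z\succ w)+x\big((y\succ z)\succ w\big). \]
Extend $l$ to a representation of $T(D)$. The operator $l_{\rho(x,y,z)}$ kills $1$ and commutes with all the $r_w$, so it is zero. Hence $t\mapsto l_t(1)$ is defined on $T(D)/J$, and it is a left inverse of the map $D\ot D\to N(D)$.

(3) One direction follows from (1) and (2). Suppose that $K=\bfk/(\lambda)$ is nonzero. Let $D'=Ka\oplus Kb\oplus Kc$, where $b\prec c=a$ is the only nonzero product of basis elements, and let $D=Ka$. Then $aa\neq0$ in $N(D)$, whereas $aa=\rho(b,c,a)$ vanishes in $N(D')$. By (1), $U_\lambda(D)\to U_\lambda(D')$ is not injective. But $D\to D'$ is a split injection of modules, and every functor of modules preserves split injections.
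\end{proof}

\section{Enveloping Rota-Baxter algebras in an arbitrary variety}\label{sec:var}

Now $\bfk$ is a field of characteristic zero. We fix an operad $\calp$ with $\calp(0)=0$, $\calp(1)=\bfk$ and all $\calp(n)$ finite dimensional, and ``algebra'' means $\calp$-algebra.

A {\bf Schur functor} is a functor $V\mapsto\bigoplus_nX(n)\ot_{S_n}V^{\ot n}$, or its analogue in several variables. Its series is $\sum_n\dim X(n)\,x^n/n!$. Schur functors preserve injections. Natural maps between them come from equivariant maps, so their kernels and images have natural complements. We write $f$ for the series of $\calp$.

\subsection{Pre-algebras and post-algebras}

A module $M$ over an algebra $A$ is the same as a split square-zero extension $A\ltimes M$. The {\bf multiplicative enveloping algebra} $A^e$ is defined by letting $A^ev$ be the part of $A*\calp(\bfk v)$ of degree one in $v$; this is the free $A$-module on $v$. The {\bf tensor algebra} $T_A(M)$ is the universal algebra with a homomorphism from $A$ and an $A$-module map from $M$. It is graded by the degree in $M$, with $A$ in degree $0$ and $M$ in degree $1$.

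A {\bf post-algebra} of weight $\lambda$ is a vector space $D$ together with a partial Rota-Baxter algebra $\widehat D=D\oplus\br{D}$ of weight $\lambda$, with $N=0$, in which $D$ is an ideal. By Eq.~\eqref{eq:der}, this structure is determined by the operations
\[
p_H(x_1,\dots,x_n)=p(y_1,\dots,y_n),\qquad
y_i=\begin{cases}x_i,& i\in H,\\ \br{x_i},& i\notin H,\end{cases}
\]
where $p\in\calp(n)$ and $\emptyset\neq H\subseteq\{1,\dots,n\}$. The axioms are multilinear identities in the $p_H$, so post-algebras are the algebras over an operad. All nonzero weights are equivalent by rescaling. A {\bf pre-algebra} is a post-algebra of weight zero with $p_H=0$ for $|H|\geq2$. For binary operads, pre-algebras and post-algebras of weight one are the usual ones~\cite{BBGN,GK1}.

A Rota-Baxter algebra $(B,R)$ becomes a post-algebra when we read $\br{x}$ as $R(x)$ in the formula for $p_H$. Indeed, $\widehat B$ is the fibre product over $B$ of the graph of $R$ and $B\oplus\eta B$, where $\eta^2=\eta$. In weight zero, taking $\eta^2=0$ instead makes $B$ a pre-algebra. Let $U$ denote the left adjoint of either functor, or of the functor that forgets $R$. Comparing universal properties gives
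\begin{equation}\label{eq:three}
U(A)=\RB(A),\qquad U(D)=\RB(\widehat D),\qquad U(D)=\RB\big(T_{\br{D}}(D)\big)
\end{equation}
for an algebra, a post-algebra and a pre-algebra respectively. In the first case $N=A$. In the last case $N$ is the part of degree at least two.

\subsection{The PBW property}

Let $\calq$ be the operad of algebras, of post-algebras or of pre-algebras, or the two-coloured operad of pairs $(A,M)$. Each of the functors $U$, $A\mapsto A^e$, $A\mapsto A*\calp(W)$ and $(A,M)\mapsto T_A(M)$ has the form $\Phi(A)=\calm\circ_\calq A$, where $\calm(V)=\Phi(\calq(V))$ is a right $\calq$-module.

The space $\Phi(A)$ is filtered by {\bf length}, that is, by the number of arguments taken from $A$. The functor $X(A)=\Phi(\Ab A)$ is a Schur functor and a quotient of $\calm$, and there is a canonical surjection
\[ \pi_A:X(A)\to\gr\Phi(A). \]
As in~\cite{MS}, $\Phi$ has the {\bf PBW property} if $\pi_A$ is bijective for every $A$.

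A natural section $\sigma:X\to\calm$ gives a natural map $\theta_A:X(A)\to\Phi(A)$ with $\gr\theta_A=\pi_A$. Hence $\theta_A$ is onto, and it is bijective if and only if $\pi_A$ is. Part (1) of the next lemma is essentially due to Dotsenko and Tamaroff~\cite{DT}.

\begin{lemma}\label{lem:pbw}
\begin{enumerate}
\item The following are equivalent: $\Phi$ has the PBW property; $\pi_A$ is injective for all free $A$; $\Phi$ is naturally isomorphic to a Schur functor.
\item If $A$ is a subalgebra of $A'$ and $\pi_{A'}$ is injective, then so is $\pi_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On free algebras, $\theta$ is a map of right modules $X\circ\calq\to\calm$, and every $\theta_A$ is obtained from it by applying $-\circ_\calq A$. So the first two conditions are equivalent, and they imply the third.

Suppose that $\Phi$ is isomorphic to a Schur functor. Evaluating on abelian algebras shows that this functor is $X$. Evaluating on free algebras gives $\calm\cong X\circ\calq$ as right modules. Then $\theta$ becomes an endomorphism of $X\circ\calq$ that is the identity plus terms in which $X$ has fewer arguments. It is therefore bijective.

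(2) This follows from the naturality of $\pi$ and the injectivity of $X(A)\to X(A')$.
\end{proof}

Consider the following two conditions on $\calp$. Neither involves Rota-Baxter operators.
\begin{enumerate}
\item[(P1)] The functor $A\mapsto A^e$ has the PBW property.
\item[(P2)] The functor $(A,M)\mapsto T_A(M)$ has the PBW property.
\end{enumerate}
Condition (P1) is the subject of~\cite{Kh}.

\begin{theorem}\label{thm:str}
Assume {\rm(P1)}. There is a Schur functor $W=W(D,N)$, depending only on $\calp$, with the following property. For every $\lambda$ and every partial Rota-Baxter algebra $E=D\oplus G\oplus N$ of weight $\lambda$,
\[ \RB(E)\cong E*\calp(W(D,N)) \]
naturally in $E$, and the operator is injective with image $G*\calp(W)$. As a vector space, $\RB(E)$ is naturally isomorphic to a Schur functor of $(D,N)$.
\end{theorem}

By Eq.~\eqref{eq:three}, this describes the envelopes of algebras, post-algebras and pre-algebras at once. The assumption on the characteristic is needed: a commutative Rota-Baxter algebra of weight zero in characteristic $2$ satisfies $R(a)^2=0$.

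\begin{theorem}\label{thm:main}
\begin{enumerate}
\item For each $\lambda\in\bfk$ the following are equivalent:
\begin{enumerate}
\item the enveloping Rota-Baxter algebras of post-algebras of weight $\lambda$ have the PBW property;
\item the free Rota-Baxter algebras of weight $\lambda$ on algebras have the PBW property;
\item $\calp$ satisfies {\rm(P1)}.
\end{enumerate}
\item Condition {\rm(P2)} implies {\rm(P1)}.
\item The enveloping Rota-Baxter algebras of pre-algebras have the PBW property if and only if $\calp$ satisfies {\rm(P2)}.
\end{enumerate}
\end{theorem}

The proofs occupy the next two subsections. For a Schur functor $X$, we write $\partial X(A)\ot M$ for the part of $X(A\oplus M)$ that is linear in $M$.

\subsection{The proof of Theorem~\ref{thm:str}}

We assume (P1) throughout this subsection. Put
\[ F(A,W)=\Ab A*\calp(W)=\bigoplus_{m,n}F_{m,n}(A,W), \]
where $F_{m,n}$ has degree $m$ in $A$ and $n$ in $W$. This is a quotient of the Schur functor $\calp(A\oplus W)$, and the two agree for $m\leq1$. Fix a section $\sigma:F(A,W)\to\calp(A\oplus W)$ that is natural in both variables. Let $\theta:F(A,W)\to A*\calp(W)$ be the induced map.

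\begin{lemma}\label{lem:F}
\begin{enumerate}
\item The map $\theta$ is bijective for every algebra $A$.
\item Suppose that $A$ and $W$ are graded vector spaces, and that every operation of arity at least two on $A$ strictly lowers the total degree. Let $z\in\calp(A\oplus W)$ have degree $r$. Then the value of $z$ in $A*\calp(W)$, transported by $\theta^{-1}$, differs from its value in $F(A,W)$ by terms of degree less than $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Phi_n(A)$ be the part of $A*\calp(\bfk w_1\oplus\dots\oplus\bfk w_n)$ that is linear in each $w_i$. It suffices to show that every $\Phi_n$ has the PBW property. For $n=0$ this is trivial, and for $n=1$ it is (P1).

The algebra $A*\calp(\bfk w)$ agrees with $A\ltimes A^ew$ in degrees at most one in $w$. So $\Phi_{n+1}(A)$ is the part of $\Phi_n(A\ltimes A^ew)$ of degree one in $w$. Suppose that $\Phi_n$ is naturally isomorphic to a Schur functor $X_n$. The isomorphism commutes with rescaling $w$, so
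\[ \Phi_{n+1}(A)\cong\partial X_n(A)\ot A^e. \]
By (P1) this is a Schur functor of $A$, and Lemma~\ref{lem:pbw} completes the induction.

(2) Part (1), applied to the free algebra $\calp(A)$, gives a graded isomorphism $\calp(A\oplus W)\cong F(\calp(A),W)$. By naturality, the two evaluation maps become $F(\gamma,W)$ and $F(\gamma_0,W)$. Here $\gamma,\gamma_0:\calp(A)\to A$ are the structure maps of $A$ and of $\Ab A$. The map $\gamma_0$ preserves the degree, and $\gamma-\gamma_0$ lowers it.
\end{proof}

In particular, $G*\calp(W)\to E*\calp(W)$ is injective whenever $G$ is a subalgebra of $E$. The next lemma is the heart of the construction.

\begin{lemma}\label{lem:key}
Let $\lambda=0$. Let $E$ be a graded algebra, $G$ a graded subalgebra and $W$ a graded vector space. Let $d:G\oplus W\to E$ be an injective linear map of degree $-1$ whose restriction to $G$ is a derivation. Then the derivation $d:G*\calp(W)\to E*\calp(W)$ that extends it is injective.
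\end{lemma}

\begin{proof}
We first reduce to the abelian case. Apply Lemma~\ref{lem:F}(2) to the grading by length, in which all elements of $E$ and $W$ have degree one. For $z\in F(G,W)$ of length $\ell$, the element $d\theta(z)$ is the value of an element of $\calp(E\oplus W)$ of length $\ell$, obtained from $\sigma(z)$ by the Leibniz rule. Hence $\theta^{-1}d\theta$ equals the corresponding map for $\Ab G\subseteq\Ab E$, plus terms that lower the length. So we may assume that $E$ is abelian.

Now $d=d'+d''$, where $d'$ acts on the arguments from $G$ and $d''$ on those from $W$:
\[
d':F_{m,n}(G,W)\to F_{m,n}(E,W),\qquad d'':F_{m,n}(G,W)\to F_{m+1,n-1}(E,W).
\]
We claim that $d'$ is injective for $m\geq1$. It is induced by the $S_m$-equivariant map
\[ \Delta=\sum_{i=1}^m1\ot\dots\ot d\ot\dots\ot1:\ G^{\ot m}\to E^{\ot m}, \]
so in characteristic zero it suffices to show that $\Delta$ is injective. Given $z\neq0$, let $a=(a_1,\dots,a_m)$ be the lexicographically largest multidegree with $z_a\neq0$. The component of $\Delta z$ in multidegree $(a_1,\dots,a_{m-1},a_m-1)$ is $(1\ot\dots\ot1\ot d)z_a$, because the other summands of $\Delta$ would need a larger multidegree. This component is nonzero, and the claim follows.

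The map $d$ preserves length. Suppose that $dz=0$, where $z=\sum_mz_m$ and $z_m\in F_{m,\ell-m}(G,W)$. Then
\begin{equation}\label{eq:chain}
d''z_{m-1}+d'z_m=0\qquad(m\geq1).
\end{equation}
For $m=1$ this is an equation in $F_{1,\ell-1}(E,W)=\calp(\ell)\ot_{S_{\ell-1}}(E\ot W^{\ot(\ell-1)})$. The first term has its argument from $E$ in $dW$, and the second has it in $dG$. Since $dW\cap dG=0$, we get $d''z_0=0$. Replacing the argument $dw$ by $w$ sends $d''z_0$ to $\ell z_0$, so $z_0=0$. Eq.~\eqref{eq:chain} and the claim now give $z_m=0$ for all $m$, by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:str}]
Give $D$ and $N$ degree $2$, and give $G=\br{D}$ degree $3$.

{\bf Step 1: $E$ is abelian and $\lambda=0$.}
We construct spaces $W_r$ of degree $r\geq3$ recursively. Suppose that
\[ d:G*\calp(W_{<r})\to E*\calp(W_{<r}) \]
is an injective derivation of degree $-1$, and a natural map between Schur functors of $(D,N)$. This holds for $r=3$, with $W_{<3}=0$. Choose a natural complement to its image in the part of degree $r-1$ of the target. Let $W_r$ be a copy of this complement, placed in degree $r$, and let $d$ map $W_r$ identically onto it. By Lemma~\ref{lem:key}, the extension of $d$ to $G*\calp(W_{\leq r})$ is again injective.

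Put $W=\bigoplus_rW_r$. In the limit we obtain an injective natural derivation of degree $-1$,
\[ \bar d:F(G,W)\to F(E,W). \]
It is onto by the choice of $W_r$, since the part of $F(E,W)$ of degree $r-1$ involves only $W_{<r}$.

{\bf Step 2: the general case.}
Keep the same $W$, and define $d$ on $W_r$ as the composite
\[ W_r\xrightarrow{\ \bar d\ }F(E,W_{<r})\xrightarrow{\ \theta\ }E*\calp(W_{<r}). \]
Extend $d$ to a $\lambda$-derivation as in Lemma~\ref{lem:ext}. Two or more arguments from $E$ have total degree at least $4$, while $E$ lies in degrees at most $3$. So Lemma~\ref{lem:F}(2) applies to $E$ with the present grading.

Let $z\in F(G,W)$ have degree $r$. By Eq.~\eqref{eq:der}, $d\theta(z)$ is the value of a sum of elements of $\calp(E\oplus W)$. Each is obtained from $\sigma(z)$ by choosing a nonempty set $H$ of arguments, replacing $g$ by $dg$ and $w$ by $\sigma\bar dw$ in those arguments, and multiplying by $\lambda^{|H|-1}$. Such an element has degree $r-|H|$. Those with $|H|=1$ have total value $\bar dz$ in $F(E,W)$. Hence
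\[ \theta^{-1}d\theta(z)=\bar dz+(\text{terms of degree less than }r-1). \]
Since $\bar d$ is bijective and the degrees are bounded below, $d$ is bijective. Lemma~\ref{lem:ext} now gives $\RB(E)=E*\calp(W)\cong F(E,W)$. All the maps used are natural in $E$.
\end{proof}

The construction also gives the size of $\RB(E)$. A term of $F(E,W)$ with $\ell$ arguments from $D$ and $N$, and of degree $2\ell+b$, is written with $b$ applications of the operator. We mark $b$ by a variable $t$.

\begin{coro}
Assume {\rm(P1)}, and let $h$ be the compositional inverse of $f$. The series $u(x,y,t)$ of the Schur functor $\RB(E)$, where $x$ marks $D$ and $y$ marks $N$, is determined by
\[ h(u)-h(tu)=h(x+y+tx)-h(tx). \]
\end{coro}

\begin{proof}
Since $F(\calp(V),W)\cong\calp(V\oplus W)$, the series of $F(A,W)$ is $f(h(a)+w)$. So $u=f(h(x+y+tx)+w)$, where $w$ is now the series of $W(D,N)$. The bijection $\bar d$ gives $tu=f(h(tx)+w)$. Eliminate $w$.
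\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

\begin{proof}
(1) Condition (c) implies (a) and (b), by Theorem~\ref{thm:str}, Eq.~\eqref{eq:three} and Lemma~\ref{lem:pbw}.

Conversely, assume (a) or (b). For an algebra $A$ put $A'=A\times\bfk v$, with $\bfk v$ abelian. In case (a), regard $A'$ as the post-algebra of the Rota-Baxter algebra $(A',0)$. In both cases $A\to U(A')$ is a homomorphism of algebras, so we have a map
\[ j_A:A^e\to U(A'),\qquad j_A(a)=a\cdot R^2(v). \]
To see that $j_A$ is injective, consider
\[ B=A\ltimes(\bfk v\oplus\bfk v'\oplus A^ev''), \]
where $v$ and $v'$ span trivial modules. Define
\[ R(v)=v',\qquad R(v')=v'',\qquad R(A\oplus A^ev'')=0. \]
All products in $B$ lie in the kernel of $R$, and all products of elements of $R(B)$ vanish. So $R$ is a Rota-Baxter operator of any weight. Since $R(A')=\bfk v'$ annihilates $B$, the inclusion $A'\to B$ is a morphism in both cases. The induced map $U(A')\to B$ sends $j_A(a)$ to $av''$. Thus $j_A$ is injective.

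The map $j_A$ raises the length by one, and it is given by a formula that does not depend on the products of $A$. Therefore
\[ \gr(j_A)\circ\pi_A=\pi_{A'}\circ j_{\Ab A}. \]
The right hand side is injective, so $\pi_A$ is injective. This is (P1).

(2) Assume (P2), so that $T_A(M)\cong X(A,M)$ naturally, with $X$ a Schur functor and with the degree in $M$ preserved. Let $Z(A)\ot M_1\ot M_2$ be the part of $X(A,M_1\oplus M_2)$ that is linear in each $M_i$. Let $Y(A)=(\Ab A)^e$. Write $z$ and $y$ for the series of $Z$ and $Y$. We apply the isomorphism twice.

First take $A=\calp(V)$ and $M_i=A^ew_i$. Then $T_A(M_1\oplus M_2)=\calp(V\oplus\bfk w_1\oplus\bfk w_2)$. As $\calp(V)^e$ has series $f'$, we get
\begin{equation}\label{eq:ode}
f''=z(f)\,(f')^2.
\end{equation}
Next take $A$ abelian, $M_1$ a trivial module and $M_2=A^ew$. Then $T_A(M_1\oplus M_2)=T_A(M_1)*\calp(\bfk w)$. The algebra $T_A(M_1)$ agrees with the abelian algebra $A\oplus M_1$ in degrees at most one in $M_1$. Hence
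\[ \partial Y(A)\ot M_1\cong Z(A)\ot M_1\ot Y(A), \]
which gives $y'=zy$.

So $f'$ and $y(f)$ both solve $u'=z(f)f'u$ with $u(0)=1$, and they are equal. The surjection $\theta:Y(\calp(V))\to\calp(V)^e$ is thus a map between Schur functors with the same series, and it is bijective. Lemma~\ref{lem:pbw} gives (P1).

(3) Assume (P2). Then the summand $N$ of $T_{\br{D}}(D)$ is naturally a Schur functor of $D$. By part (2) and Theorem~\ref{thm:str}, so is $U(D)$. Lemma~\ref{lem:pbw} gives the PBW property.

Conversely, assume the PBW property for pre-algebras. Let $D$ be a pre-algebra and $E=T_{\br{D}}(D)=D\oplus G\oplus N$. Define $R$ on $E$ by $R(x)=\br{x}$ for $x\in D$ and $R(G\oplus N)=0$. Its graph is
\[ \{\br{x}+\ep x\mid x\in D\}\oplus\ep(G\oplus N). \]
This is a subalgebra, because $\ep^2=0$ and the action of $G$ preserves the grading of $E$. So $E$ is itself a Rota-Baxter algebra, and the canonical map $j_D:E\to\RB(E)=U(D)$ has a left inverse. The map $j_D$ preserves length, and
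\[ \gr(j_D)\circ\pi_{(\br{D},D)}=\pi_D\circ j_{\Ab D}. \]
Hence $\pi$ is injective for every pair of the form $(\br{D},D)$.

Now let $(A,M)$ be a free pair. The algebra $B=A\ltimes M$ is positively graded by the degree in the generators. The derivation that multiplies each homogeneous element by its degree is bijective, so its inverse $R$ is a Rota-Baxter operator of weight zero. Let $D$ be the resulting pre-algebra. The isomorphism $\br{D}\to B$, $\br{x}\mapsto R(x)$, identifies the pair $(\br{D},D)$ with the pair consisting of $B$ and its regular module. This pair contains $(A,M)$. By Lemma~\ref{lem:pbw}(2), $\pi$ is injective for $(A,M)$, and Lemma~\ref{lem:pbw}(1) gives (P2).
\end{proof}

\subsection{Examples}

Tests for (P1) are given in~\cite{Kh}. We add two tests for (P2). The second uses Gr\"obner bases of shuffle operads~\cite{DK}. Its hypothesis is condition (M2) of Dotsenko and Umirbaev~\cite{DU}, who introduced it in their study of Nielsen-Schreier varieties. A {\bf left comb} is a tree monomial all of whose vertices lie on the path from the root to leaf $1$.

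\begin{prop}\label{pp:test}
\begin{enumerate}
\item If {\rm(P2)} holds, then $\dim\calp(3)\geq2(\dim\calp(2))^2$.
\item Suppose that $\calp$ has a Gr\"obner basis in which each leading monomial is a left comb with leaves $1$ and $2$ attached to the same vertex. Then {\rm(P2)} holds.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Compare the coefficients of $1$ and $x$ in Eq.~\eqref{eq:ode}. This gives $\dim\calp(3)=\dim Z(1)+2(\dim\calp(2))^2$.

(2) Let $(A,M)$ be the free pair with generators $1,\dots,n$ in $M$ and $n+1,\dots,n+m$ in $A$. The multilinear part of $T_A(M)$ is $\calp(n+m)$. Put $X(A,M)=T_{\Ab A}(\Ab M)$. Since $\theta$ is onto, it suffices to show that the multilinear part of $X(A,M)$ has dimension at most $\dim\calp(n+m)$. This is clear for $n\leq1$, so let $n\geq2$.

Call a vertex of a monomial {\bf major} if at least two arguments from $M$ lie above it. A monomial with a vertex that is not major vanishes on abelian pairs. So the multilinear part of $X(A,M)$ is spanned by elements of the following form: a normal monomial with only major vertices, evaluated on normal monomials that each have at most one label $\leq n$. Grafting these gives a monomial of arity $n+m$, from which the pieces can be recovered. It remains to show that this monomial is normal.

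A leading monomial dividing it cannot lie within one piece. So it contains a major vertex $v$ whose leftmost child is a vertex that is not major, and its top vertex $v'$ is not major. Some input of $v$ other than the leftmost carries a label $\leq n$. The inputs of $v'$ other than the leftmost carry only labels $>n$. The leaves of a divisor are ordered by the least labels that they carry. Therefore leaf $2$ of the divisor is not attached to $v'$, while leaf $1$ is. This contradicts the hypothesis.
\end{proof}

By~\cite{Kh}, (P1) holds for associative, commutative and Zinbiel algebras, and fails for Poisson, Leibniz and permutative algebras. The first three violate the inequality in Proposition~\ref{pp:test}(1), since $(\dim\calp(2),\dim\calp(3))$ is $(2,6)$, $(1,1)$ and $(2,6)$ respectively. The hypothesis of Proposition~\ref{pp:test}(2) holds for Lie algebras, with leading monomial $[[1,2],3]$, and by~\cite{DU} for pre-Lie and Lie-admissible algebras. Theorem~\ref{thm:main} now gives the following.

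\begin{coro}
In characteristic zero, the PBW property of enveloping Rota-Baxter algebras holds or fails as shown in the table.
\begin{center}
\begin{tabular}{l|c|c}
variety & post-algebras & pre-algebras\\ \hline
Lie, pre-Lie, Lie-admissible & holds & holds\\
associative, commutative, Zinbiel & holds & fails\\
Poisson, Leibniz, permutative & fails & fails
\end{tabular}
\end{center}
In no variety does it hold for pre-algebras and fail for post-algebras.
\end{coro}

The Lie, associative and commutative entries recover results of~\cite{Gu1,Gu2,Gu3,Do}.

\end{document}
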